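\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{thmC}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{obs}[theo]{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\el}{\boldsymbol\ell}
\newcommand{\s}{\mathbf s}
\newcommand{\mm}{\mathfrak m}
\newcommand{\OO}{\mathcal O}
\newcommand{\wh}{\widehat}
\newcommand{\GA}{\mathcal G_{AN}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The Fatou coordinate of a parabolic Dulac germ]{A short construction of the Fatou coordinate of a parabolic Dulac germ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marde\v si\'c, Resman, Rolin and \v Zupanovi\'c proved that a parabolic Dulac germ has a unique Fatou coordinate with a transfinite asymptotic expansion in powers and iterated logarithms. We give a short elementary proof of their theorem. One convergent product gives the derivative of the coordinate, and the Abel equation then turns a crude growth bound on this derivative into a complete asymptotic expansion.
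\end{abstract}
\maketitle

\section{Introduction}

A Fatou coordinate for a germ $f$ is a solution $\Psi$ of the \emph{Abel equation} $\Psi\circ f-\Psi=1$. For parabolic germs analytic at the origin, its construction goes back to Leau and Fatou, see \cite[\S10]{milnor}. The first return map of a hyperbolic polycycle is in general not analytic at the origin. It is a \emph{Dulac germ}, with an asymptotic expansion in powers of $x$ and $\log x$, see \cite[\S24]{IY}.

The parabolic Dulac case was settled by Marde\v si\'c, Resman, Rolin and \v Zupanovi\'c \cite{MRRZ}. In the formal Fatou coordinate, each power of $x$ may be multiplied by a divergent series in $1/\log x$. They introduced \emph{integral sections} to sum these series, and proved that, up to a constant, exactly one Fatou coordinate has an expansion with respect to such a section.

Their proof obtains the formal coordinate from the embedding theorem of \cite{MRRZ0}. It then eliminates the powers of $x$ one at a time, in parallel for series and for germs, while controlling the supports. At each order, the remainder solves a modified Abel equation and is estimated by a sum along orbits. Marde\v si\'c and Resman \cite[\S7]{MR} use the same scheme for generalized Dulac germs. The formal side of the problem is also studied by Edgar \cite{edgar} and Peran \cite{peran}.

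We give a proof that runs in the opposite direction, from the germ to the series. Put $g=f-\mathrm{id}$ and $\psi=\Psi'$. By Taylor's formula, the Abel equation reads
\begin{equation}\label{eq:key}
\psi=\frac1g-\sum_{k\ge1}\frac{g^k\psi^{(k)}}{(k+1)!}.
\end{equation}
By Cauchy's inequalities, the sum on the right gains a fixed positive power of $x$ over $\psi$. Hence \emph{every} solution of polynomial growth on a sector has an ordinary asymptotic expansion, with coefficients rational in $\log x$. It suffices to produce one such solution, and for this only the leading term of $g$ is needed. The formal coordinate is then the termwise primitive of the expansion of $\psi$. The embedding theorem, the elimination algorithm, the control of supports and the modified Abel equations all disappear.

Several ingredients are borrowed. The solution we use is that of Szekeres \cite{szekeres}, see also \cite[\S4.1.3]{navas}, and the invariant petal is of the classical Leau--Fatou kind. Iterating an identity like \eqref{eq:key} is standard for formal series; compare \cite{DS} for analytic germs. Comparison by dominant terms goes back to Hardy \cite{hardy}. The theorem, the definitions, the description of the blocks as integrals and the short argument for formal uniqueness come from \cite{MRRZ}. Our contribution is to apply \eqref{eq:key} to the true solution, which makes the rest of the construction unnecessary. No result of \cite{MRRZ} is assumed.

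\medskip
\paragraph{\bf Organization of the paper}
Section~\ref{sec:main} states the Theorem. Section~\ref{sec:sect} recalls sectional expansions and gives two elementary properties of them, which are proved in the Appendix. Section~\ref{sec:proof} contains an example and the proof of the Theorem.

\section{Main definitions and results}\label{sec:main}

Let $\GA$ be the algebra of germs at $0^+$ of real functions analytic on some interval $(0,d)$. We write $u\sim v$ for $u/v\to1$. Put $\el=\el_1=-1/\log x$ and $\el_{j+1}=\el\circ\el_j$, so that
\[
\el'=\el^2/x,\qquad (\el_2^{-1})'=-\el/x .
\]

\begin{defi}[Transseries]
A \emph{monomial} is an expression $c\,x^{\gamma_0}\el_1^{\gamma_1}\cdots\el_j^{\gamma_j}$ with real exponents and $c\in\R\setminus\{0\}$. The class $\wh{\mathcal L}_j^\infty$ consists of the formal sums of such monomials in which, for each $k\le j$ and fixed $\gamma_0,\dots,\gamma_{k-1}$, only finitely many values of $\gamma_k$ lie below any given bound. Put $\wh{\mathfrak L}=\bigcup_j\wh{\mathcal L}_j^\infty$. The subclass of $\wh{\mathcal L}_1^\infty$ with positive powers of $x$ and integer powers of $\el$ is denoted by $\wh{\mathcal L}$. The \emph{block of order $\beta$} of a transseries is the sum of its monomials with $\gamma_0=\beta$.
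\end{defi}

We use the usual rules of calculation with transseries \cite{DMM}. Derivatives are taken termwise, and only the real constants have derivative zero. If all blocks of $\wh g$ have order greater than $1$, then
\begin{equation}\label{eq:comp}
\wh H\circ(x+\wh g)-\wh H=\sum_{k\ge1}\frac{\wh g^{\,k}\wh H^{(k)}}{k!}.
\end{equation}

A \emph{sector} is a set $\{|\arg z|<\theta,\ 0<|z|<r\}$ on the Riemann surface of the logarithm. A property holds \emph{on every sector} if it holds for each $\theta>0$ with $r$ small enough. Estimates on a sector are uniform as $|z|\to0$.

\begin{defi}[Parabolic Dulac germs]
A germ $f=\mathrm{id}+g\in\GA$ is a \emph{parabolic Dulac germ} if it extends holomorphically to a standard quadratic domain \cite[\S24]{IY} and has there an asymptotic expansion
\[
\wh f=x+\wh g=x+\sum_{i\ge1}x^{\alpha_i}P_i(\el),\qquad P_1\ne0 .
\]
The exponents $1<\alpha_1<\alpha_2<\cdots$ lie in a finitely generated semigroup of positive reals, and the $P_i$ are real Laurent polynomials. (This covers polynomials in $\el^{-1}$ and polynomials in $\el$, both of which appear in \cite{MRRZ}.)
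\end{defi}

A standard quadratic domain contains sectors of all openings. We only use the following consequence: on every sector, $g$ is holomorphic and
\begin{equation}\label{eq:dulac}
g(z)-\sum_{\alpha_i\le\gamma}z^{\alpha_i}P_i(\el)=O(|z|^\gamma)\qquad\text{for all }\gamma\in\R .
\end{equation}
In particular, with $p=\alpha_1-1>0$, there are $a\ne0$ and $m\in\mathbb Z$ such that
\begin{equation}\label{eq:lead}
g(z)\sim-a\,z^{1+p}\el^m\quad\text{on every sector}.
\end{equation}
We treat both the attracting case $a>0$ and the repelling case $a<0$.

\begin{defi}[Fatou coordinates]
A \emph{Fatou coordinate} for $f$ is a strictly monotonic germ $\Psi\in\GA$ with $\Psi\circ f-\Psi=1$. A \emph{formal Fatou coordinate} for $\wh f$ is a transseries $\wh\Psi\in\wh{\mathfrak L}$ with $\wh\Psi\circ\wh f-\wh\Psi=1$.
\end{defi}

Integral sections and sectional asymptotic expansions are defined in Section~\ref{sec:sect}.

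\begin{thmC}[\cite{MRRZ}]
Let $f$ be a parabolic Dulac germ with expansion $\wh f$.

1. Up to an additive constant, $\wh f$ has exactly one formal Fatou coordinate $\wh\Psi\in\wh{\mathfrak L}$, and $\wh\Psi\in\wh{\mathcal L}_2^\infty$.

2. Up to an additive constant, $f$ has exactly one Fatou coordinate $\Psi\in\GA$ that has a sectional asymptotic expansion in $\wh{\mathfrak L}$ with respect to some integral section.

3. Fix an integral section $\s$ and the constant in $\wh\Psi$. For a suitable constant in $\Psi$, the unique sectional asymptotic expansion of $\Psi$ with respect to $\s$ is $\wh\Psi$. Moreover, $\Psi=\Psi_\infty+R$, where $|\Psi_\infty|\to\infty$ and $R\to0$ as $x\to0$.

4. Correspondingly, $\wh\Psi=\wh\Psi_\infty+\wh R$, where $\wh\Psi_\infty\in\wh{\mathcal L}_2^\infty$ and $\wh R\in\wh{\mathcal L}$ are the sectional asymptotic expansions of $\Psi_\infty$ and $R$ with respect to $\s$.
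\end{thmC}

The limit of $\Psi_\infty$ is $+\infty$ in the attracting case and $-\infty$ in the repelling case.

\section{Sectional asymptotic expansions}\label{sec:sect}

We restate the notions of \cite[\S3]{MRRZ} that occur in the Theorem. All Laurent series are real and have finitely many negative powers.

\subsection{Integral sections}

An \emph{integral block of order $\beta$} is a transseries
\[
\wh B=x^\beta\,\wh u(\el)\quad(\beta\ne0),\qquad\qquad\wh B=\wh u(\el)+c\,\el_2^{-1}\quad(\beta=0),
\]
where $\wh u$ is a formal Laurent series and $c\in\R$, such that $\wh B'=x^{\beta-1}Q(\el)$ for a \emph{convergent} Laurent series $Q$. Explicitly,
\begin{equation}\label{eq:Q}
Q=\beta\,\wh u+\el^2\frac{d\wh u}{d\el}\quad(\beta\ne0),\qquad\qquad Q=\el^2\frac{d\wh u}{d\el}-c\,\el\quad(\beta=0).
\end{equation}
For every $\beta$ and every convergent $Q$, equation \eqref{eq:Q} has a solution. If $\beta\ne0$, it is a triangular system for the coefficients of $\wh u$. If $\beta=0$, let $-c$ be the coefficient of $\el$ in $Q$ and integrate termwise. This also shows that integral blocks of order $0$ converge.

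\begin{defi}[Integral sections]\label{def:is}
Let $\wh{\mathcal I}$ be the space of finite sums of integral blocks. An \emph{integral section} is a linear map $\s:\wh{\mathcal I}\to\GA$ such that, for each integral block $\wh B$ of order $\beta$ with $\wh B'=x^{\beta-1}Q(\el)$:
\begin{enumerate}
\item[(i)] $\s(\wh B)$ is the sum of $\wh B$ if $\wh B$ converges;
\item[(ii)] $\s(\wh B)'=x^{\beta-1}Q(\el)$;
\item[(iii)] $\s(\wh B)\to0$ as $x\to0$ if $\beta>0$.
\end{enumerate}
\end{defi}

Integral sections exist. For $\beta\ge0$ the values are forced and depend linearly on $\wh B$. For $\beta<0$, complete a basis of the convergent blocks of order $\beta$ to a basis of all integral blocks of that order, and choose a primitive for each added element.

\begin{obs}
We have made two conventions explicit. First, $\el_2^{-1}$ is not listed among the generators of $\wh{\mathcal I}$ in \cite{MRRZ}, but the Theorem requires it, see Example~\ref{ex:one}. Its image is forced by (i). Second, for $\beta<0$ the primitive is written in \cite{MRRZ} as an integral from an arbitrary $d>0$. We allow any primitive, subject to the linearity required there of all sections.
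\end{obs}

\subsection{Transfinite Poincar\'e algorithm}

Let $\s$ be an integral section, $H\in\GA$ and $\wh H\in\wh{\mathfrak L}$. List the monomials of $\wh H$ in decreasing order of magnitude as $(\mm_\nu)_{\nu<\vartheta}$, where $\vartheta$ is an ordinal, and put $\wh H_\nu=\sum_{\mu<\nu}\mm_\mu$. The \emph{remainders} are
\[
h_0=H,\qquad h_{\nu+1}=h_\nu-\mm_\nu,\qquad h_\lambda=H-\s(\wh H_\lambda)\quad\text{for limit ordinals }\lambda .
\]
The last one is defined only if $\wh H_\lambda\in\wh{\mathcal I}$.

\begin{defi}
We call $\wh H$ the \emph{sectional asymptotic expansion of $H$ with respect to $\s$} if:
\begin{enumerate}
\item[(a)] for all $\nu<\vartheta$, the remainder $h_\nu$ is defined and $h_\nu\sim\mm_\nu$;
\item[(b)] either $\wh H$ has blocks of arbitrarily large order, or $h_\vartheta$ is defined and is $O(x^\gamma)$ for all $\gamma$.
\end{enumerate}
\end{defi}

The alternatives in (b) are the two stopping rules of \cite[\S3.1]{MRRZ}. For a given $\s$ the expansion is unique, since each remainder determines whether there is a next monomial and what it is.

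\begin{prop}\label{prop:crit}
Let $\wh H=\sum_\beta\wh B_\beta\in\wh{\mathfrak L}$, where $\wh B_\beta$ is an integral block of order $\beta$. Suppose that
\begin{equation}\label{eq:crit}
H-\sum_{\beta\le\gamma}\s(\wh B_\beta)=O(x^\gamma)\qquad\text{for all }\gamma>0 .
\end{equation}
Then $\wh H$ is the sectional asymptotic expansion of $H$ with respect to $\s$.
\end{prop}

In particular, each $\wh G\in\wh{\mathcal I}$ is an expansion of $\s(\wh G)$, as \cite{MRRZ} requires of a section.

\begin{prop}\label{prop:limit}
If $H_1$ and $H_2$ have sectional asymptotic expansions with respect to integral sections, possibly different ones, then $H_1-H_2$ has a limit in $[-\infty,+\infty]$ as $x\to0$.
\end{prop}

\section{Proof of the Theorem}\label{sec:proof}

We first show on an example how \eqref{eq:key} produces the expansion.

\begin{example}\label{ex:one}
Let $f=x+x^2\log x$, so that $g=-x^2\el^{-1}$. Substituting \eqref{eq:key} into itself gives
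\[
\wh\psi=\frac1g+\frac{g'}{2g}-\frac1{12}\Big(g''+\frac{(g')^2}{g}\Big)+\cdots
=-\frac{\el}{x^2}+\frac{2-\el}{2x}+\frac{6\el^{-1}-7+\el}{12}+\cdots .
\]
Divergent series appear only when we integrate:
\[
\wh\Psi=\frac1x\sum_{n\ge0}n!\,\el^{n+1}-\el^{-1}+\frac12\el_2^{-1}
+\frac{x}{12}\Big(6\el^{-1}-1+\sum_{n\ge0}(-1)^nn!\,\el^{n+1}\Big)+\cdots .
\]
The sum to be taken after the block of order $1$ contains $\el_2^{-1}$.
\end{example}

The proof has four steps. We construct a solution of polynomial growth (\S\ref{ss:1}), expand its derivative (\S\ref{ss:2}), integrate (\S\ref{ss:3}), and prove uniqueness (\S\ref{ss:4}).

Let $\OO_\gamma$ be the space of germs in $\GA$ that extend holomorphically to \emph{some} sector and are $O(|z|^\gamma)$ there. Clearly $\OO_\gamma\OO_\delta\subset\OO_{\gamma+\delta}$. If $h\in\OO_\gamma$, Cauchy's inequalities on discs of radius proportional to $|z|$ give, on a smaller sector,
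\begin{equation}\label{eq:cauchy}
|h^{(k)}(z)|\le k!\,C^{k+1}|z|^{\gamma-k}\qquad\text{for all }k\ge0 .
\end{equation}
Put $\sigma=3p/4$ and $\tau=5p/4$. By \eqref{eq:lead} and Cauchy's inequalities, on every sector
\begin{equation}\label{eq:g}
g=O(|z|^{1+\sigma}),\qquad g'=O(|z|^{\sigma}),\qquad g''=O(|z|^{\sigma-1}).
\end{equation}

\subsection{A Fatou coordinate of polynomial growth}\label{ss:1}

\begin{prop}\label{prop:exist}
Let $f=\mathrm{id}+g\in\GA$ be holomorphic on every sector and satisfy \eqref{eq:lead}. Then $f$ has a Fatou coordinate $\Psi$ with $\Psi'\in\OO_{-p-2}$ and $\Psi'(x)\sim1/g(x)$.
\end{prop}

\begin{proof}
Suppose first that $a>0$. By \eqref{eq:lead},
\[
f(z)^{-\tau}-z^{-\tau}\sim a\tau\,z^{-p/4}\el^m .
\]
For $|\arg z|<\pi/(2\tau)$, the right-hand side tends to infinity, with argument at most $\pi/10+o(1)$ in absolute value. So the left-hand side has real part at least $1$ for small $z$. Also $\arg f(z)-\arg z\to0$. Hence, for large $M$, the petal
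\[
U=\{z:\ |\arg z|<\pi/(2\tau),\ \re z^{-\tau}>M\}
\]
is mapped into itself by $f$, and
\begin{equation}\label{eq:orbit}
|f^{\circ n}(z)|^{\tau}\le(\re z^{-\tau}+n)^{-1},\qquad z\in U,\ n\ge0 .
\end{equation}
Note that $U$ contains a sector, and that $g$ has no zero in $U$ if $M$ is large.

Taylor's formula and \eqref{eq:g} give
\[
g\circ f=g+g'g+O(|g|^2|z|^{\sigma-1})=g\cdot\big(f'+O(|z|^{2\sigma})\big).
\]
Thus $q:=f'g/(g\circ f)$ satisfies $q=1+O(|z|^{2\sigma})$ on $U$. Since $2\sigma/\tau=6/5>1$, it follows from \eqref{eq:orbit} that the product
\[
\Pi=\prod_{n\ge0}q\circ f^{\circ n}
\]
converges uniformly on $U$ to a bounded holomorphic function. On the real axis, $\Pi$ is real and tends to $1$ as $x\to0$. Hence $\psi:=\Pi/g$ lies in $\OO_{-p-2}$, and $\psi(x)\sim1/g(x)$.

Let $\Psi$ be a real primitive of $\psi$. It is strictly monotonic near $0$. The identity $\Pi=q\cdot(\Pi\circ f)$ says that $(\psi\circ f)f'=\psi$, so $\Psi\circ f-\Psi$ is constant. By the mean value theorem, the constant equals $g(x)\psi(y)$ for some $y$ between $f(x)$ and $x$. As $x\to0$ we have $y\sim x$, hence $g(y)\sim g(x)$. So the constant is $1$.

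Suppose now that $a<0$. For small $z$ in any given sector, \eqref{eq:g} shows that $\zeta\mapsto z-g(\zeta)$ is a contraction of the disc $|\zeta-z|\le|z|/2$. Its fixed point $f^{-1}(z)$ is holomorphic in $z$ and real for real $z$. Moreover,
\[
f^{-1}(z)-z=-g(f^{-1}(z))\sim a\,z^{1+p}\el^m .
\]
The first case therefore gives a Fatou coordinate $\Phi$ for $f^{-1}$, and we take $\Psi=-\Phi$.
\end{proof}

\subsection{Polynomial growth implies an asymptotic expansion}\label{ss:2}

Let $\mathcal E$ be the algebra of finite sums of germs $x^\beta Q(\el)$, with $\beta\in\R$ and $Q$ a real rational function. It is stable under differentiation. A nonzero germ $x^\beta Q(\el)$ lies in $\OO_\gamma$ if $\gamma<\beta$, and does not if $\gamma>\beta$. Put
\[
\mathcal A=\bigcap_{\gamma\in\R}(\mathcal E+\OO_\gamma).
\]
This is also an algebra, stable under differentiation by \eqref{eq:cauchy}. Two approximations in $\mathcal E$ of the same germ modulo $\OO_\gamma$ have the same terms of order less than $\gamma$. So each $h\in\mathcal A$ has a unique expansion $\wh h=\sum_\beta x^\beta Q_\beta(\el)$, with finitely many $\beta$ below any bound, such that
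\[
h-\sum_{\beta\le\gamma}x^\beta Q_\beta(\el)\in\OO_\gamma\qquad\text{for all }\gamma .
\]
Replacing each $Q_\beta$ by its Laurent series, we view $\wh h$ in $\wh{\mathcal L}_1^\infty$. The map $h\mapsto\wh h$ respects sums, products and derivatives.

By \eqref{eq:dulac}, $g\in\mathcal A$. Also $1/g\in\mathcal A$. Indeed, write $g=g_1(1-u)$ with $g_1=x^{\alpha_1}P_1(\el)$. Then $1/g_1\in\mathcal E$ and $u\in\mathcal A\cap\OO_\varepsilon$ for some $\varepsilon>0$, and for every $n$
\[
\frac1g-\frac{1+u+\dots+u^{n-1}}{g_1}=\frac{u^n}{g}\in\OO_{n\varepsilon-p-2}.
\]

\begin{prop}\label{prop:boot}
Let $\Psi\in\GA$ satisfy $\Psi\circ f-\Psi=1$, and suppose that $\psi=\Psi'$ lies in $\OO_\kappa$ for some $\kappa\in\R$. Then $\psi\in\mathcal A$, and
\begin{equation}\label{eq:formal}
\sum_{k\ge0}\frac{\wh g^{\,k+1}\,\wh\psi^{(k)}}{(k+1)!}=1 .
\end{equation}
\end{prop}

\begin{proof}
The germ $\Psi$ is holomorphic on a sector and $g(x)=o(x)$. So, for small $x$, the Taylor series of $\Psi$ at $x$ converges to $\Psi(f(x))$ at the point $f(x)$. This gives \eqref{eq:key}. By \eqref{eq:cauchy} and \eqref{eq:g}, the $k$-th term of the sum in \eqref{eq:key} is bounded by $C_1^{k+1}|z|^{\kappa+k\sigma}$, on a sector independent of $k$. Summing a geometric series, we get for every $n\ge1$
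\begin{equation}\label{eq:trunc}
\psi-\frac1g+\sum_{k=1}^{n-1}\frac{g^k\psi^{(k)}}{(k+1)!}\in\OO_{\kappa+n\sigma}.
\end{equation}

Suppose that $\psi=e+h$ with $e\in\mathcal E$ and $h\in\OO_\gamma$. For $k\ge1$ we have $g^ke^{(k)}\in\mathcal A$ and $g^kh^{(k)}\in\OO_{\gamma+\sigma}$. Hence \eqref{eq:trunc}, with $n$ large, gives
\[
\psi\in\mathcal A+\OO_{\gamma+\sigma}=\mathcal E+\OO_{\gamma+\sigma}.
\]
Starting from $e=0$ and $\gamma=\kappa$, we conclude by induction that $\psi\in\mathcal A$.

The germ in \eqref{eq:trunc} therefore lies in $\mathcal A$, and its expansion has no block of order less than $\kappa+n\sigma$. Letting $n\to\infty$ and multiplying by $\wh g$ gives \eqref{eq:formal}.
\end{proof}

\subsection{The sectional expansion of the Fatou coordinate}\label{ss:3}

Let $\Psi$ be given by Proposition~\ref{prop:exist}. By Proposition~\ref{prop:boot}, its derivative has an expansion $\wh\psi=\sum_\beta x^{\beta-1}Q_\beta(\el)$ with rational $Q_\beta$. Solving \eqref{eq:Q}, choose integral blocks $\wh B_\beta$ of order $\beta$ with $\wh B_\beta'=x^{\beta-1}Q_\beta(\el)$. The constant term of $\wh B_0$ is arbitrary. Then
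\[
\wh\Psi:=\sum_\beta\wh B_\beta\in\wh{\mathcal L}_2^\infty
\]
satisfies $\wh\Psi'=\wh\psi$. By \eqref{eq:comp} and \eqref{eq:formal}, it is a formal Fatou coordinate.

Fix an integral section $\s$. For $\gamma>0$, the germ $\Psi-\sum_{\beta\le\gamma}\s(\wh B_\beta)$ has derivative $O(x^{\gamma-1})$ by Definition~\ref{def:is}(ii). So it equals $C+O(x^\gamma)$ for some $C\in\R$, and $C$ does not depend on $\gamma$ by (iii). Replace $\Psi$ by $\Psi-C$ and put
\[
\wh\Psi_\infty=\sum_{\beta\le0}\wh B_\beta,\qquad\wh R=\sum_{\beta>0}\wh B_\beta\in\wh{\mathcal L},\qquad\Psi_\infty=\s(\wh\Psi_\infty),\qquad R=\Psi-\Psi_\infty .
\]
Each of the pairs $(\Psi,\wh\Psi)$, $(\Psi_\infty,\wh\Psi_\infty)$ and $(R,\wh R)$ satisfies \eqref{eq:crit}. By Proposition~\ref{prop:crit}, each series is the sectional asymptotic expansion of the corresponding germ. Finally, $R\to0$ by (iii), and integrating $\Psi'\sim1/g$ gives $\Psi_\infty\sim\Psi\sim x^{-p}\el^{-m}/(ap)$.

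This proves points 3 and 4, and the existence in points 1 and 2. It also shows that a change of $\s$ affects only the constant in $\Psi$.

\subsection{Uniqueness of the Fatou coordinate}\label{ss:4}

Let $\wh H$ be the difference of two formal Fatou coordinates, so that the sum in \eqref{eq:comp} vanishes. Suppose that $\wh H'\ne0$, and let $\beta$ be the order of its first block. The term $k=1$ of the sum has a nonzero block of order $\beta+1+p$. The other terms only have blocks of order at least $\beta+1+2p$, which is a contradiction. So $\wh H$ is constant.

Let $H$ be the difference of two Fatou coordinates as in point 2. Then $H\circ f=H$, and $H$ has a limit at $0$ by Proposition~\ref{prop:limit}. For every small $x$, either the forward or the backward orbit of $x$ tends to $0$, and $H$ is constant along it. Hence $H(x)$ equals that limit, so $H$ is constant. The Theorem is proved.\qed

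\begin{obs}[A characterization without sections]
Subsection~\ref{ss:3} yields a sectional expansion for any $\Psi$ as in Proposition~\ref{prop:boot}. So the coordinate of the Theorem is also, up to a constant, the only solution of the Abel equation whose derivative has polynomial growth on some sector. In the attracting case, the product $\Pi$ telescopes to Szekeres' formula $\Psi'=\lim_n(f^{\circ n})'/(g\circ f^{\circ n})$.
\end{obs}

\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
If $\wh B$ is a nonzero integral block of order $\beta$ with leading monomial $\mm$, then
\begin{equation}\label{eq:hop}
\s(\wh B)\sim\mm .
\end{equation}
For $\beta=0$ this holds because $\wh B$ converges. For $\beta\ne0$, \eqref{eq:Q} gives $\s(\wh B)'\sim\beta\mm/x\sim\mm'$, and l'H\^opital's rule applies. Indeed, both germs tend to $0$ if $\beta>0$, and $|\mm|\to\infty$ if $\beta<0$.

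Let $\mm_\nu$ be a monomial of $\wh B_\beta$. Only finitely many monomials of $\wh B_\beta$ precede it, and each is itself an integral block. Removing them leaves an integral block $\wh T$ with leading monomial $\mm_\nu$. In particular $\wh H_\nu\in\wh{\mathcal I}$, and $h_\nu=H-\s(\wh H_\nu)$ by linearity and (i). Take $\gamma>\max(\beta,0)$. By \eqref{eq:crit} and \eqref{eq:hop},
\[
h_\nu=\s(\wh T)+\sum_{\beta<\delta\le\gamma}\s(\wh B_\delta)+O(x^\gamma)\sim\mm_\nu .
\]
This is (a). If $\wh H$ has finitely many blocks, then $h_\vartheta=H-\s(\wh H)$, and (b) follows from \eqref{eq:crit}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Let $V$ be the space of germs $v=\sum_i\mm_iQ_i(\el)$, where the sum is finite, the $\mm_i$ are monomials and the $Q_i$ are convergent Laurent series. A nonzero $v\in V$ has constant sign near $0$. To see this, group the terms so that no $Q_i$ is zero and no quotient $\mm_i/\mm_j$, $i\ne j$, has the form $c\,\el^n$ with $n\in\mathbb Z$. The terms are then equivalent to monomials with pairwise distinct exponents, so one of them dominates the others.

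Let $H$ have the expansion $\wh H$ with respect to an integral section $\s$. By (a) and (b), some remainder $h_\nu$ tends to $0$. Write $\nu=\lambda+n$, where $n$ is finite and $\lambda$ is zero or a limit ordinal. Then $H=A+h_\nu$, where
\[
A=\s(\wh H_\lambda)+\sum_{\lambda\le\mu<\nu}\mm_\mu .
\]
We have $A'\in V$, by (ii) and because the derivative of a monomial is a finite sum of monomials.

Applying this to $H_1$ and $H_2$, we get $H_1-H_2=D+o(1)$ with $D'\in V$. The germ $D$ is monotonic, so it has a limit.
\end{proof}

\end{document}
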